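\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CCC}{\mathbf{C}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\SBim}{\mathrm{SBim}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\uw}{\underline{w}}
\newcommand{\uv}{\underline{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
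\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Perf}{Perf}

\title[A short computation of derived traces]{A short computation of the derived traces of Soergel categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorsky, Hogancamp and Wedrich that the
Hochschild homology of the category of Soergel bimodules for a Coxeter group $W$
is the bigraded algebra $\HH_\bullet(R)\rtimes\C[W]$. The proof starts from the
definition of Soergel bimodules and uses neither Rouquier complexes nor dg
categories. A filtration of the cyclic bar complex gives a basis, and the action
on $\HH_\bullet(R)$ gives the product. As an application, a computation with
class functions recovers their description of the derived horizontal trace in
type~$A$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

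\section{Introduction}

\subsection{Traces of categories}
A trace on a linear category $\CA$ is a linear function on endomorphisms that
takes the same value on $fg$ and $gf$. The universal trace has values in the
degree zero part of the Hochschild homology $\HH_\bullet(\CA)$, which is
therefore also called the derived vertical trace. Each object $X$ has a class
$[X]:=[\Id_X]\in\HH_0(\CA)$.

When $\CA$ is monoidal, $\HH_\bullet(\CA)$ is an algebra, and it acts on the
Hochschild homology of every module category over $\CA$. In this case
Gorsky--Hogancamp--Wedrich \cite{GHW} also define a dg category $\Tr(\CA)$, the
derived horizontal trace. They compute the first of these invariants for Soergel
bimodules of any type, and the second in type $A$. Our purpose is to give
simpler proofs of both results.

\subsection{The case of Soergel bimodules}
Let $(W,S)$ be a Coxeter system, possibly infinite, with a realization $V$ over
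$\C$. As in \cite[\S7.1]{GHW}, we assume that $V$ is \emph{reflection faithful}:
the action is faithful, and the elements whose fixed space is a hyperplane are
exactly the reflections, i.e.\ the conjugates of elements of $S$. Let $R=\C[V]$,
with $V^*$ in degree $2$. The category $\SBim(W)$ consists of the graded
$R$-bimodules obtained from $\one=R$ and $B_s=R\otimes_{R^s}R(1)$, $s\in S$, by
the product $\star=\otimes_R$, shifts, sums and summands. Its morphisms are the
bimodule maps of all degrees.

\begin{theorem}[{\cite[Theorem 1.3]{GHW}}]\label{thm:main}
There is an isomorphism of associative bigraded algebras
\[
\HH_\bullet(\SBim(W))\;\cong\;\HH_\bullet(R)\rtimes\C[W].
\]
It is the identity on $\HH_\bullet(\End(\one))=\HH_\bullet(R)$ and sends $[B_s]$
to $1+s$.
\end{theorem}

The proof has two steps. First, we filter the cyclic bar complex by the length
function of $W$. This shows that the classes of Bott--Samelson bimodules, one
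for each $w\in W$, form a basis over $\HH_\bullet(R)$. Second, we let $\SBim(W)$
act on projective $R$-modules, so that its Hochschild homology acts on
$\HH_\bullet(R)$. Right multiplication by $f\in R$ on $B_s$ is a triangular
matrix with diagonal entries $f$ and $s(f)$, so $[B_s]$ acts as $1+s$. This
action is the required isomorphism, and no relations have to be checked.

\begin{remark}
The element $s$ corresponds to $[B_s]-[R]$, the Euler characteristic of the
Rouquier complex $B_s\to R(1)$. The normalization of \cite{GHW} differs from ours
by the automorphism $w\mapsto(-1)^{\ell(w)}w$. We do not need the realization to
be balanced.
\end{remark}

Write $\SBim_n$ for the category attached to $W=S_n$ and $V=\C^n$, and
$\widetilde{\Tr}$ for the closure of $\Tr$ under homotopy summands, shifts and
cones. From Theorem~\ref{thm:main} we deduce the following.

\begin{theorem}[{\cite[Theorems 1.8 and 8.1]{GHW}}]\label{thm:typeA}
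Every object of $\Tr(\SBim_n)$ is a homotopy summand of a finite sum of grading
shifts of $\Tr(\one)$, and $\Hom(\Tr(\one),-)$ induces a quasi-equivalence
\[
\widetilde{\Tr}(\SBim_n)\;\simeq\;
\Perf\big(\C[x_1,\dots,x_n,\theta_1,\dots,\theta_n]\rtimes\C[S_n]\big).
\]
\end{theorem}

Here the $x_i$ are even of bidegree $(2,0)$ and the $\theta_i$ are odd of
bidegree $(2,-1)$. As in \cite{GHW}, the right-hand side means perfect
$A_\infty$-modules for the $A_\infty$-structure transferred from the dg algebra
$\End(\Tr(\one))$.

\subsection{Comparison with the original proofs}
The proof of Theorem~\ref{thm:main} in \cite{GHW} takes place in the dg category
of complexes of Soergel bimodules. Rouquier complexes give a semiorthogonal
decomposition of that category by a theorem of Libedinsky--Williamson \cite{LW},
which in turn rests on Soergel's Hom formula \cite{Soe}. The cyclic bar complex
is retracted along this decomposition, and the product is found using the
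invertibility of Rouquier complexes.

We use none of these results. From the theory of Soergel bimodules we need only
Proposition~\ref{prop:flags}, a weak form of results of Soergel that the original
proof also depends on, and we prove it in full. Apart from textbook properties of
Hochschild homology, the only outside inputs to Theorem~\ref{thm:main} are the
Koszul resolution of $R$, the strong exchange condition, and Dedekind's lemma on
the independence of characters.

For Theorem~\ref{thm:typeA} we keep the idea from \cite[\S8.1]{GHW} of first
treating the bimodules attached to Young subgroups. The annular simplification
algorithm of \cite[\S8.2]{GHW} is replaced by the observation that a class
function on $S_n$ is determined by its sums over Young subgroups.

\subsection{Comparison with other work}
The closest precedent for our first step is the computation of $\HH_0(\SBim(W))$
by Elias--Lauda \cite{EL}. They use the cellular ideals of the double leaves
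basis, and our filtration is a coarser analogue of theirs. Triangular structures
have been used to compute higher Hochschild homology for quasi-hereditary
algebras (see \cite[\S2.4]{Xi}), upper-triangular categories \cite{BHLZ} and Reedy
categories \cite{Bal}. Section~\ref{ss:flags} adapts the arguments of
\cite[\S5]{Soe}, and reading the Hom formula as an exactness property goes back
to \cite{LW}.

Both \cite{EL} and \cite{GHW} consider an action of $\HH_0$ on $\End(\one)=R$, and
\cite{GHW} uses it to check the relations of $W$. The action of a trace on the
traces of module categories is also pointed out in \cite{EL}. Our second step
applies this to projective $R$-modules, in all homological degrees at once.

The underived form of Theorem~\ref{thm:typeA} is due to Gorsky--Wedrich
\cite{GW}. For Weyl groups, Ho--Li \cite{HL} describe the traces geometrically by
graded character sheaves. They also prove for these groups the formality
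conjectured in \cite{GHW}, which we do not address.

\subsection{Organization of the paper}
Section~\ref{sec:facts} collects what we need about Hochschild homology.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:vertical} and
Theorem~\ref{thm:typeA} in Section~\ref{sec:typeA}.

\section{Facts about Hochschild homology}\label{sec:facts}

\subsection{The cyclic bar complex}
Categories are $\C$-linear and essentially small, and $\otimes=\otimes_\C$. A
bimodule $M$ over a category $\CA$ consists of vector spaces $M(X,Y)$,
contravariant in $X\in\CA$ and covariant in $Y\in\CA$. The cyclic bar complex
$\CCC(\CA,M)$ has
\[
\bigoplus_{X_0,\dots,X_n}M(X_0,X_n)\otimes\Hom(X_1,X_0)\otimes\dots\otimes\Hom(X_n,X_{n-1})
\]
in cohomological degree $-n$. Its differential sends $m|a_1|\cdots|a_n$ to
\[
ma_1|a_2|\cdots|a_n+\sum_{i=1}^{n-1}(-1)^i\,m|\cdots|a_ia_{i+1}|\cdots|a_n
+(-1)^n\,a_nm|a_1|\cdots|a_{n-1}.
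\]
This complex is an exact functor of $M$. For $M=\Hom$ we write $\CCC(\CA)$, and
its homology is $\HH_\bullet(\CA)$. An algebra is regarded as a category with one
object.

We use the following standard facts; see \cite[\S\S1.2, 3.2, 4.2]{Lod} and, for
categories, \cite{McC}.
\begin{enumerate}
\item[(H1)] \emph{Morita invariance.} Isomorphic functors induce the same map on
$\HH_\bullet$. If every object of $\CA$ is a summand of a finite sum of objects of
a full subcategory $\CA'$, then $\HH_\bullet(\CA')\to\HH_\bullet(\CA)$ is an
isomorphism. In particular $\HH_\bullet(\CP)=\HH_\bullet(R)$ for the category $\CP$
of finitely generated projective $R$-modules. On chains of matrices this
identification is given by
\begin{equation}\label{eq:matrixtrace}
a^0|a^1|\cdots|a^n\longmapsto
\sum_{i_0,\dots,i_n}a^0_{i_0i_1}|a^1_{i_1i_2}|\cdots|a^n_{i_ni_0}.
\end{equation}
\item[(H2)] \emph{Products.} If $\CA$ is monoidal, the shuffle product makes
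$\HH_\bullet(\CA)$ an associative algebra, and makes the Hochschild homology of a
module category over $\CA$ a module over it. Left (resp.\ right) multiplication by
$[X]$ applies $\Id_X\star-$ (resp.\ $-\star\Id_X$) to each entry of a chain.
\item[(H3)] \emph{Polynomial rings.} $\HH_\bullet(R)=R\otimes\Lambda^\bullet(V^*)$.
\end{enumerate}

\subsection{A Yoneda lemma}
Suppose that $\CA$ is $R$-linear and that $\Phi$ is an $R$-linear functor from
$\CA$ to free $R$-modules. For $B\in\CA$, let $\Phi\otimes_R\Hom(-,B)$ denote the
bimodule $(X,Y)\mapsto\Phi(Y)\otimes_R\Hom(X,B)$. The next lemma is a case of the
well-known cyclic invariance of Hochschild homology.

\begin{lemma}\label{lem:yoneda}
The following map is a quasi-isomorphism:
\begin{align*}
\kappa\colon\CCC(R,\Phi(B))&\longrightarrow\CCC\big(\CA,\Phi\otimes_R\Hom(-,B)\big),\\
m|f_1|\cdots|f_n&\longmapsto(m\otimes\Id_B)|f_1\Id_B|\cdots|f_n\Id_B.
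\end{align*}
\end{lemma}

\begin{proof}
For any $R$-bimodule $P$ the same formula gives a chain map
\[
\kappa_P\colon\CCC(R,\Phi(B)\otimes_RP)\longrightarrow
\CCC\big(\CA,\Phi\otimes_RP\otimes_R\Hom(-,B)\big),
\]
natural in $P$, and $\kappa=\kappa_R$. For $P=R\otimes R$ the target is the bar
resolution of $\Phi(B)$, with terms
\[
\bigoplus\Hom(X_0,B)\otimes\Hom(X_1,X_0)\otimes\dots\otimes\Hom(X_n,X_{n-1})\otimes\Phi(X_n).
\]
Indeed, inserting $\Id_B$ on the left contracts the augmented complex. The source
is likewise the bar resolution of $\Phi(B)$ over $R$. Since $\kappa_{R\otimes R}$
respects the augmentations, it is a quasi-isomorphism.

Now take the Koszul resolution $0\to P_d\to\dots\to P_0\to R\to0$ by free
bimodules. It splits as a complex of right $R$-modules and each $\Phi(Y)$ is free,
so it stays exact when substituted for $P$ in the source or the target. As each
$\kappa_{P_k}$ is a quasi-isomorphism, so is $\kappa_R$.
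\end{proof}

\section{The vertical trace of the Soergel category}\label{sec:vertical}

\subsection{Bott--Samelson and standard bimodules}
We ignore the internal grading until the last line of this section, and we view
$R$-bimodules as $R\otimes R$-modules. Let $\CB\subset\SBim(W)$ be the full
monoidal subcategory of Bott--Samelson bimodules $B_{s_1}\star\dots\star B_{s_k}$.
It is $R$-linear through the left action, and
$\HH_\bullet(\CB)=\HH_\bullet(\SBim(W))$ by (H1). For each $w\in W$ we fix a reduced
expression $w=s_1\cdots s_k$ and put $B_{\uw}:=B_{s_1}\star\dots\star B_{s_k}$. In
$\C[W]$ we have
\begin{equation}\label{eq:leading}
(1+s_1)\cdots(1+s_k)=w+(\text{terms of smaller length}).
\end{equation}

The \emph{standard bimodule} $R_w$ is the left module $R$ with right action
$r\cdot f=r\,w(f)$. Thus $\End(R_w)=R$ and $R_v\star R_w\cong R_{vw}$.

Let $\alpha_s\in V^*$ be the root of $s\in S$, so that $R=R^s\oplus R^s\alpha_s$.
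The elements $c=\alpha_s\otimes1+1\otimes\alpha_s$ and $e=1\otimes1$ form a basis
of the left module $B_s$, and
\begin{equation}\label{eq:triangular}
c\cdot f=f\,c,\qquad e\cdot f=s(f)\,e+\frac{f-s(f)}{2\alpha_s}\,c\qquad(f\in R).
\end{equation}
Hence for each $x\in W$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\to R_x\to B_s\star R_x\to R_{sx}\to0.
\end{equation}
The $R$-module $\Hom_{R^s}(R,R^s)$ is freely generated by the functional taking
the coefficient of $\alpha_s$. So induction and coinduction from $R^s$ to $R$ agree,
and there is a natural isomorphism
\begin{equation}\label{eq:adj}
\Hom(B_s\star X,N)\cong\Hom_{R^s\otimes R}(X,N)\cong\Hom(X,B_s\star N).
\end{equation}

\begin{lemma}\label{lem:ext}
If $v\neq w$, then $\Hom(R_v,R_w)=0$. If in addition $wv^{-1}$ is not a
reflection, then $\Ext^1_{R\otimes R}(R_v,R_w)=0$.
\end{lemma}

\begin{proof}
For $\lambda\in V^*$, the element $1\otimes\lambda-v(\lambda)\otimes1$ kills $R_v$
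and acts on $R_w$ by the linear form $w(\lambda)-v(\lambda)$. Since $V$ is faithful,
one such element $a$ acts by a nonzero form, which gives the first claim. If
$wv^{-1}$ is not a reflection, then $w-v$ has rank at least two, so a second such
element acts injectively on $R_w/aR_w$. Thus $\Hom(R_v,R_w/aR_w)=0$. By the long
exact sequence, $a$ acts injectively on $\Ext^1(R_v,R_w)$. But $a$ kills this
group, because it kills $R_v$.
\end{proof}

\subsection{Flags}\label{ss:flags}

\begin{definition}
A \emph{flag} on a bimodule $N$ is a filtration
$0=\Gamma_{-1}N\subset\Gamma_0N\subset\cdots$ by subbimodules, reaching $N$ after
finitely many steps, such that $\gr_iN:=\Gamma_iN/\Gamma_{i-1}N$ is a finite direct
sum of bimodules $R_w$ with $\ell(w)=i$.
\end{definition}

These are Soergel's $\nabla$-flags. By Lemma~\ref{lem:ext}, there are no nonzero
maps between iterated extensions of standard bimodules that have no factor in
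common. So flags are unique and are preserved by all bimodule maps. We call a map
\emph{flag-surjective} if it is surjective on every $\gr_i$.

\begin{proposition}[{cf.\ \cite[\S5]{Soe}}]\label{prop:flags}
\leavevmode
\begin{enumerate}
\item[(a)] Every object of $\CB$ has a flag. If $\ell(w)=i$, then
$\Gamma_iB_{\uw}=B_{\uw}$ and $\gr_iB_{\uw}\cong R_w$.
\item[(b)] If $X\in\CB$ and $N$ has a flag, then the following sequence is exact:
\[
0\to\Hom(X,\Gamma_{i-1}N)\to\Hom(X,\Gamma_iN)\to\Hom(X,\gr_iN)\to0.
\]
\end{enumerate}
\end{proposition}

Both parts follow from one lemma.

\begin{lemma}\label{lem:translate}
If $N$ has a flag, then so does $B_s\star N$, and each factor $R_v$ of $N$
contributes one factor $R_v$ and one factor $R_{sv}$. The functor $B_s\star-$
preserves flag-surjective maps.
\end{lemma}

\begin{proof}
Put $U_i=\{x\in W:\ell(x)=i<\ell(sx)\}$, so that $sU_{i-1}\sqcup U_i$ is the set of
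elements of length $i$. Elements of equal length never differ by a reflection.
By Lemma~\ref{lem:ext}, a flag is therefore the same as a finite filtration whose
layers, from the bottom up, are finite sums of standard bimodules indexed by
\begin{equation}\label{eq:layers}
U_0,\ sU_0,\ U_1,\ sU_1,\ U_2,\ sU_2,\ \dots
\end{equation}
A map is flag-surjective if and only if it is surjective on each of these layers.

Suppose that $x,y\in U_i$ and that $x$ and $sy$ differ by a reflection. By the
strong exchange condition \cite[\S5.8]{Hum}, $x$ is obtained by deleting one letter
from a reduced word $s\underline{y}$. Since $\ell(sx)>i$, the first letter is the
one deleted, so $x=y$. By Lemma~\ref{lem:ext}, the subquotient of $N$ formed by the
layers $U_i$ and $sU_i$ is thus a direct sum, over $x\in U_i$, of extensions
\[
0\to R_x^{\oplus a}\to N_x\to R_{sx}^{\oplus b}\to0.
\]

Let $D_x$ be the quotient ring of $R\otimes R$ by the elements
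$f\otimes1-1\otimes x^{-1}(f)$ with $f\in R^s$. Then
$B_s\star R_x\cong D_x\cong B_s\star R_{sx}$. Each of these elements kills $R_x$ and
$R_{sx}$, so it acts on $N_x$ through a bimodule map
$R_{sx}^{\oplus b}\to R_x^{\oplus a}$, which must be zero. Hence
$B_s\star N_x=R\otimes_{R^s}N_x$ is a $D_x$-module. Since $B_s\star-$ is exact, it is
an extension of free $D_x$-modules, and so
\[
B_s\star N_x\cong D_x^{\oplus(a+b)}.
\]
By \eqref{eq:ses}, $B_s\star N$ has a filtration of type \eqref{eq:layers} with the
stated factors.

A flag-surjective map $N\to N'$ induces surjections $N_x\to N'_x$, and hence
surjections $B_s\star N_x\to B_s\star N'_x$ of free $D_x$-modules. These split, so
they are surjective on both layers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flags}]
Part (a) follows from Lemma~\ref{lem:translate} and \eqref{eq:leading}. For (b) it
suffices to show that $\Hom(X,-)$ sends flag-surjective maps to surjections. This
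holds for $X=R$, because $\Hom(R,N)=\gr_0N$. It passes from $X$ to $B_s\star X$ by
\eqref{eq:adj} and Lemma~\ref{lem:translate}.
\end{proof}

\subsection{Hochschild homology --- a basis}

\begin{proposition}\label{prop:basis}
The classes $[B_{\uw}]$, $w\in W$, form a basis of $\HH_\bullet(\CB)$ as a left
$\HH_\bullet(R)$-module.
\end{proposition}

\begin{proof}
By (H2), we must show that the map $\iota\colon\bigoplus_{w\in W}\CCC(R)\to\CCC(\CB)$,
given on the summand $w$ by
\[
f_0|\cdots|f_n\longmapsto f_0\Id_{B_{\uw}}|\cdots|f_n\Id_{B_{\uw}},
\]
is a quasi-isomorphism. Filter the source by $\ell(w)\leq i$, and the target by the
subcomplexes $\CCC(\CB,J_i)$, where $J_i(X,Y):=\Hom(X,\Gamma_iY)$. By
Proposition~\ref{prop:flags}(a), both filtrations are exhaustive and $\iota$
preserves them. They vanish for $i<0$, so it is enough to show that each
$\gr_i\iota$ is a quasi-isomorphism.

For $w$ of length $i$ and an $R$-bimodule $N$, put
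\[
\Phi_w(Y):=\Hom(R_w,\gr_iY),\qquad K_w(N):=\CCC\big(\CB,\Phi_w\otimes_R\Hom(-,N)\big).
\]
Each $\Phi_w(Y)$ is a free $R$-module. By Proposition~\ref{prop:flags}(b),
\[
(J_i/J_{i-1})(X,Y)=\Hom(X,\gr_iY)=\bigoplus_{\ell(w)=i}\Phi_w(Y)\otimes_R\Hom(X,R_w).
\]
Identify $\gr_iB_{\uw}$ with $R_w$, so that $\Phi_w(B_{\uw})=R$. Then $\gr_i\iota$ is
the direct sum, over $w$ of length $i$, of the composites
\[
\CCC(R)\xrightarrow{\ \kappa\ }K_w(B_{\uw})\xrightarrow{\ \pi\ }K_w(R_w),
\]
where $\kappa$ is the quasi-isomorphism of Lemma~\ref{lem:yoneda} and $\pi$ is
induced by the projection $B_{\uw}\to R_w$.

It remains to treat $\pi$. For every $N$ with a flag,
Proposition~\ref{prop:flags}(b) gives exact sequences
\begin{equation}\label{eq:K}
0\to K_w(\Gamma_{j-1}N)\to K_w(\Gamma_jN)\to K_w(\gr_jN)\to0.
\end{equation}
We show by induction on $j<i$ that $K_w(\Gamma_jN)$ is acyclic for all such $N$.
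This is trivial for $j=-1$, so let $0\leq j<i$. If $\ell(v)=j$, then
$\Phi_w(B_{\uv})=0$, so $K_w(B_{\uv})$ is acyclic by Lemma~\ref{lem:yoneda}. The
induction hypothesis and \eqref{eq:K} for $N=B_{\uv}$ show that $K_w(R_v)$ is
acyclic. For arbitrary $N$, both outer terms of \eqref{eq:K} are now acyclic, and
hence so is the middle one.

Finally, \eqref{eq:K} for $N=B_{\uw}$ and $j=i$ shows that $\pi$ is surjective with
acyclic kernel.
\end{proof}

\subsection{Hochschild homology --- the product}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $\HH_\bullet(R)\rtimes\C[W]$ acts on $\HH_\bullet(R)$, with $\omega w$
sending $\xi$ to $\omega\cdot w(\xi)$. An element of this algebra is determined by
its action on $R=\HH_0(R)$. Indeed, $\HH_\bullet(R)$ is a free $R$-module by (H3),
and the distinct ring automorphisms $w$ of $R$ are $R$-linearly independent by
Dedekind's lemma. So we may regard $\HH_\bullet(R)\rtimes\C[W]$ as a subalgebra of
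$\End_\C(\HH_\bullet(R))$.

The category $\SBim(W)$ acts on $\CP$ by $(B,P)\mapsto B\otimes_RP$. By (H1) and
(H2) we obtain an algebra homomorphism
\[
\rho\colon\HH_\bullet(\SBim(W))\longrightarrow\End_\C(\HH_\bullet(R)),
\]
under which $\HH_\bullet(\End(\one))=\HH_\bullet(R)$ acts by left multiplication.
To apply $\rho([B_s])$ to a chain $f_0|\cdots|f_n$, we replace each $f_k$ by the
matrix of right multiplication by $f_k$ on $B_s$ and then apply
\eqref{eq:matrixtrace}. These matrices are triangular by \eqref{eq:triangular}, so
only the terms with $i_0=\dots=i_n$ survive. The result is
\[
f_0|\cdots|f_n+s(f_0)|\cdots|s(f_n).
\]
Thus $\rho([B_s])=1+s$.

By \eqref{eq:leading}, the elements $\rho([B_{\uw}])$ form a basis of $\C[W]$. So
$\rho$ takes the $\HH_\bullet(R)$-basis of Proposition~\ref{prop:basis} to an
$\HH_\bullet(R)$-basis of $\HH_\bullet(R)\rtimes\C[W]$, and it is an isomorphism onto
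this algebra. Both bases lie in bidegree $(0,0)$, so the isomorphism is bigraded.
\end{proof}

\section{The horizontal trace in type A}\label{sec:typeA}

Now let $W=S_n$ and $V=\C^n$. As in \cite{GHW} we use a strictly monoidal model of
$\SBim_n$, and we write $XY$ for $X\star Y$. For $I\subset S$, let $R^I$ be the ring
of invariants of the Young subgroup $W_I$, and put $B_I=R\otimes_{R^I}R$.

We need three classical facts \cite{Soe,Wil,EMTW}: the ring $R$ is free of rank
$|W_I|$ over $R^I$; each $B_I$ is a Soergel bimodule; and $\SBim_n$ has finitely many
indecomposable objects up to isomorphism and shift. Note also that $B_s$ is
self-dual by \eqref{eq:adj}, so every Soergel bimodule has a dual.

\subsection{Morphisms in the horizontal trace}
We recall the definition from \cite[\S6.4]{GHW}. The dg category $\Tr(\SBim_n)$ has
an object $\Tr(X)$ for each $X\in\SBim_n$. The complex of morphisms
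$\Tr(X)\to\Tr(X')$ is the cyclic bar complex of $\SBim_n$ with coefficients in
$(Y,Y')\mapsto\Hom(XY,Y'X')$, and composition uses the shuffle product. In
particular $\End(\Tr(\one))$ is the dg algebra $\CCC(\SBim_n)$, up to the order of
multiplication. The order is harmless, since $\HH_\bullet(R)\rtimes\C[W]$ is
isomorphic to its opposite.

The category $H^0(\Tr(\SBim_n))$ is the horizontal trace of \cite[\S2.4]{BHLZ}. Its
morphisms $\Tr(X)\to\Tr(X')$ are spanned by symbols $[Y,f]$, linear in
$f\colon XY\to YX'$, subject to
\begin{equation}\label{eq:slide}
[Y,(a\star\Id)h]=[Y',h(\Id\star a)]\qquad(h\colon XY\to Y'X',\quad a\colon Y'\to Y).
\end{equation}
Composition is given by $[Y',f]\circ[Y,g]=[YY',(\Id\star f)(g\star\Id)]$. If
$Y=\bigoplus_kY_k$ with inclusions $i_k$ and projections $p_k$, then
\eqref{eq:slide} gives
\begin{equation}\label{eq:additive}
[Y,f]=\sum_k[Y_k,(p_k\star\Id)f(\Id\star i_k)].
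\end{equation}

The next two lemmas take place in $H^0(\Tr(\SBim_n))$. They are versions of
statements in \cite[\S\S6.4, 8.1]{GHW}, and we include direct proofs.

\begin{lemma}\label{lem:rotate}
The morphism $[X,\Id_{XYX}]\colon\Tr(XY)\to\Tr(YX)$ is invertible.
\end{lemma}

\begin{proof}
Choose a dual $X^*$, with $\eta\colon\one\to X^*X$ and
$\varepsilon\colon XX^*\to\one$ satisfying
$(\varepsilon\star\Id_X)(\Id_X\star\eta)=\Id_X$. The two composites of our morphism
with $[X^*,\eta\star\Id_Y\star\varepsilon]$ are
\[
[XX^*,\Id_X\star\eta\star\Id_Y\star\varepsilon]\qquad\text{and}\qquad
[X^*X,\eta\star\Id_Y\star\varepsilon\star\Id_X].
\]
Relation \eqref{eq:slide}, with $a=\varepsilon$ and $a=\eta$ respectively, turns
both into $[\one,\Id]$.
\end{proof}

\begin{lemma}\label{lem:young}
The identity of $\Tr(B_I)$ is a sum of morphisms factoring through $\Tr(\one)$.
\end{lemma}

\begin{proof}
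Write $B=B_I$. Let $b_1,\dots,b_m$ be a basis of $R$ over $R^I$, with coordinate
functions $\lambda_1,\dots,\lambda_m$. Then $BB=R\otimes_{R^I}R\otimes_{R^I}R$ is a
sum of $m$ copies of $B$, with inclusions and projections
\[
i_j(r\otimes r')=r\otimes b_j\otimes r',\qquad
p_j(r\otimes r'\otimes r'')=r\lambda_j(r')\otimes r''.
\]
These define morphisms $[B,p_j]\colon\Tr(B)\to\Tr(\one)$ and
$[B,i_j]\colon\Tr(\one)\to\Tr(B)$. Their composite is $[BB,g_j]$, where
\[
g_j(r_0\otimes r_1\otimes r_2\otimes r_3)=r_0\lambda_j(r_1)\otimes r_2\otimes b_j\otimes r_3.
\]
Since $\lambda_k(b_k)=1$, we have $(p_k\star\Id)g_j(\Id\star i_k)=i_jp_j$ for every
$k$. By \eqref{eq:additive},
\[
\sum_j[B,i_j]\circ[B,p_j]=m\sum_j[B,i_jp_j]=m\,[B,\Id_{BB}],
\]
and the right-hand side is invertible by Lemma~\ref{lem:rotate}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:typeA}}
Let $\CT$ be the quotient of $H^0(\Tr(\SBim_n))$ by the ideal spanned by the
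morphisms that factor through $\Tr(\one)$. We claim that $\Tr(X)=0$ in $\CT$ for
every $X$. It suffices to treat $X\in\CB$.

The left and right actions of $R^W$ on a Soergel bimodule agree, so $\CT$ is
$R^W$-linear. By \eqref{eq:additive}, its morphism spaces are spanned by symbols
$[Y,f]$ with $Y$ in a finite list of indecomposables. They are therefore finitely
generated graded $R^W$-modules, and
\[
F(Y):=\Hom_{\CT}(\Tr(X),\Tr(Y))\otimes_{R^W}\C,\qquad \C=R^W/R^W_{>0},
\]
defines a linear functor from $\SBim_n$ to finite-dimensional vector spaces. It
gives a linear form $\tau([a]):=\tr F(a)$ on $\HH_0(\SBim_n)=R\rtimes\C[S_n]$, with
$\tau([Y])=\dim F(Y)$.

The classes of Bott--Samelson bimodules span $\C[S_n]$, so $\tau$ restricts to a
class function on $S_n$ by Lemma~\ref{lem:rotate}. The class $[B_I]$ acts on $R$ by
sending $f$ to its trace over $R^I$, which is $\sum_{w\in W_I}w(f)$ by Galois
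theory. Hence $[B_I]=\sum_{w\in W_I}w$, and Lemma~\ref{lem:young} gives
\[
\sum_{w\in W_I}\tau(w)=\dim F(B_I)=0\qquad\text{for all }I\subset S.
\]
Given $v\in S_n$, choose $W_I$ with block sizes equal to the cycle lengths of $v$.
Then $W_I$ contains a conjugate of $v$, and each of its elements is either
conjugate to $v$ or has more cycles. Descending induction on the number of cycles
shows that $\tau(v)=0$. Since $[X]\in\C[S_n]$, it follows that $F(X)=0$. The graded
Nakayama lemma now gives $\End_{\CT}(\Tr(X))=0$, as claimed.

Thus the identity of each $\Tr(X)$ is homotopic to a finite sum of composites
through $\Tr(\one)$, whose factors can be taken homogeneous. This is the first
assertion of the theorem.

The second assertion is formal. Put $E=\End(\Tr(\one))$. The functor
$\Hom(\Tr(\one),-)$ identifies finite sums of grading shifts of $\Tr(\one)$ with
free graded $E$-modules of finite rank. By the first assertion, closing both
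under homotopy summands, shifts and cones gives
$\widetilde{\Tr}(\SBim_n)\simeq\Perf(E)$.\footnote{Summands may be adjoined before or
after cones. Indeed, $E$ lies in non-positive cohomological degrees, and a
triangulated category generated by an idempotent complete additive subcategory
without positive Ext groups is idempotent complete
\cite[Theorem 4.3.2, Lemma 5.2.1]{Bon}.}
A dg algebra is $A_\infty$-quasi-isomorphic to its cohomology with the transferred
structure, and the two have equivalent categories of perfect modules
\cite[\S\S3--4]{Kel}. By Theorem~\ref{thm:main} and (H3), the cohomology of $E$ is
$\C[x_1,\dots,x_n,\theta_1,\dots,\theta_n]\rtimes\C[S_n]$. \qed

\end{document}
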